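\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^N}
\newcommand{\Lc}{\mathcal L_c}
\newcommand{\one}{\bm 1}
\newcommand{\J}{\mathbb J}
\newcommand{\St}{\mathcal S}
\newcommand{\uV}{\underline V}
\newcommand{\oW}{\overline W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{\textbf{\Large Monotonicity and classification of pulsating waves\\ for periodic monotone reaction-diffusion systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pulsating waves of spatially periodic cooperative systems which invade the unstable trivial state and are only known to be uniformly positive behind the front. Deng, Ducrot and Griette constructed such waves for sublinear nonlinearities, and proved their monotonicity in time for subhomogeneous ones. When the coupling is symmetric, we remove both hypotheses and classify all waves. Each one is strictly monotone, converges behind the front to a periodic steady state, and is determined up to a time shift by this state and its speed. The speeds attached to a given state form a half-open interval. Symmetry cannot be dropped: for two components with linear exchange, any nonconstant ratio of the exchange rates allows a critical wave that leaves permanent oscillations behind it. For general sublinear systems we describe the speeds and limits of monotone waves, and we find the sharp threshold speed above which every wave converges to the minimal positive steady state.

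\medskip
\textbf{Keywords:} monotone systems, pulsating waves, monotonicity, uniqueness, multiple steady states.

\textbf{AMS Subject Classification (2020):} 35C07; 35K40, 35K57.
\end{abstract}

\section{Introduction and main results}
This paper deals with the cooperative system
\begin{equation}\label{sys}
\partial_tu+Lu=f(x,u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $N\ge1$, the unknown has $d\ge2$ components, $L={\rm diag}(L^1,\dots,L^d)$ with
\[
L^iu_i=-\nabla\cdot(A^i(x)\nabla u_i)+q^i(x)\cdot\nabla u_i,
\]
and all data are $\mathbb Z^N$-periodic in $x$.

Invasion in such media is described by pulsating waves \cite{BH,W}. Most of the theory fixes in advance the steady state left behind the front. Deng, Ducrot and Griette \cite{DDG} only ask that the wave be uniformly positive there, which is the natural notion when the system may have many steady states. They prove that the waves are monotone in time if $f$ is subhomogeneous, that is, if $\theta f(x,u)\le f(x,\theta u)$ for $0<\theta<1$. They leave open the weakening of this hypothesis and the identification of the state behind the front. One might expect the comparison principle alone to make every wave monotone, and hence convergent to a periodic steady state. We prove this for all systems with symmetric coupling, and we disprove it in general.

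\subsection{Setting of the problem}
Inequalities between vectors or matrices are entrywise, and $u\ll v$ means that all of them are strict. We write $\one=(1,\dots,1)^T$ and $\J=\one\one^T$. A continuous matrix field $B$ on $\T=(\R/\mathbb Z)^N$ is \emph{cooperative} if its off-diagonal entries are nonnegative, and \emph{fully coupled} if the matrix $(\max|b_{ij}|)$ is irreducible. We keep the standing hypotheses of \cite{DDG}, with $\Sigma=[0,\widehat\eta]^d$ for some $\widehat\eta>0$.
\begin{itemize}[leftmargin=3em]
\item[(C)] The matrices $A^i\in C^{1,\alpha}(\T)$ are symmetric with eigenvalues in $[\underline\gamma,\overline\gamma]\subset(0,\infty)$, and $q^i\in C^\alpha(\T)$. Operators in nondivergence form are therefore included.
\item[(N1)] $f$ is $C^\alpha$ in $x$, locally uniformly in $u$; $D_uf$ is continuous; $f(x,0)=0$; and $f$ is $C^{1,\beta}$ near $u=0$.
\item[(N2)] $D_uf(\cdot,u)$ is cooperative for $u\in\Sigma$.
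\item[(N3)] $f(x,\widehat\eta\one)\le0$.
\item[(N4)] $D_uf(\cdot,u)$ is fully coupled for each $u$.
\end{itemize}
All solutions considered take their values in $\Sigma$. We denote by $\St$ the set of periodic steady states $P\gg0$, and we put $H_P(x)=D_uf(x,P(x))$ and $H_0(x)=D_uf(x,0)$. A direction $e\in\mathbb S^{N-1}$ is fixed, and is mostly omitted from the notation.

\begin{definition}
A \emph{pulsating wave} of speed $c\neq0$ is a classical solution $u(t,x)=U(x\cdot e-ct,x)$ of \eqref{sys} whose profile $U=U(s,x)$, defined on $\R\times\T$, satisfies
\[
U\gg0,\qquad \lim_{s\to+\infty}U=0,\qquad \liminf_{s\to-\infty}U\gg0,
\]
uniformly in $x$. The wave is \emph{monotone} if $\partial_sU\le0$. It has \emph{wake} $P\in\St$ if $U(s,\cdot)\to P$ uniformly as $s\to-\infty$. We denote by $I(P)$ the set of speeds of the monotone waves with wake $P$.
\end{definition}

This notion of wave is that of \cite[Definition 1.2]{DDG}. With $\nabla_e=\nabla_x+e\,\partial_s$, profiles solve
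\begin{equation}\label{prof}
\Lc U=f(x,U),\qquad \Lc^iU_i:=-c\,\partial_sU_i-\nabla_e\cdot(A^i\nabla_eU_i)+q^i\cdot\nabla_eU_i .
\end{equation}

Let $L_\lambda\phi=e^{\lambda e\cdot x}L(e^{-\lambda e\cdot x}\phi)$. For $B$ cooperative and fully coupled, let $k(\lambda;B)$ be the periodic principal eigenvalue of $L_\lambda-B$. The trivial state is unstable if $\lambda_1^p:=k(0;H_0)<0$. In this case
\[
c^*:=\min_{\lambda>0}\frac{-k(\lambda;H_0)}{\lambda}
\]
is well defined \cite[Proposition 2.3]{DDG}, and $\St$ has a least element $p$ (Lemma \ref{minimal}). Let $\lambda_1\ge\lambda^p_1$ be the maximum of $k(\lambda;H_0)$ over all $\lambda$ and all directions.

Two further conditions will appear. The first is sublinearity:
\begin{equation}\label{KPP}
f(x,u)\le H_0(x)u\qquad\text{on }\T\times\Sigma .
\end{equation}
The second is symmetry: there are positive $\rho_1,\dots,\rho_d\in C^{1,\alpha}(\T)$ such that
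\begin{equation}\label{S}
L^i=-\rho_i^{-1}\nabla\cdot(\rho_iA^i\nabla)\qquad\text{and}\qquad \rho_i\,\partial_{u_j}f_i=\rho_j\,\partial_{u_i}f_j\ \text{ on }\T\times\Sigma .
\end{equation}

\subsection{Statement of the results}
We first recall what is proved in \cite[Theorems 1.1 and 1.2]{DDG}. If $\lambda_1^p<0$, every wave has speed $c\ge c^*$, and it is monotone provided $f$ is subhomogeneous. If $\lambda_1<0$ and \eqref{KPP} holds, there is at least one wave for each $c\ge c^*$.

Our first theorem needs neither subhomogeneity nor sublinearity. It makes no assumption on the number or the stability of the positive steady states.

\begin{theorem}\label{thmA}
Assume \eqref{S}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Whatever the sign of $\lambda_1^p$, every pulsating wave with $c>0$ satisfies $\partial_tu\gg0$ and has a wake $P\in\St$.
\item Let $\lambda_1^p<0$. Then every wave has speed $c\ge c^*>0$, and two waves with the same speed and the same wake differ by a time shift. For each $P\in\St$, either $I(P)$ is empty or
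\[
I(P)=[c_-(P),c_+(P)),\qquad c^*\le c_-(P)<c_+(P)\le+\infty .
\]
The set $I(p)$ is not empty, and $c_+(P)=+\infty$ if and only if $P=p$. If \eqref{KPP} holds, then $c_-(P)=c^*$.
\end{enumerate}
\end{theorem}

Thus, when $\lambda_1^p<0$, the waves modulo time shifts are in bijection with the pairs $(P,c)$ such that $c\in I(P)$. The second theorem does not assume symmetry. It contains the existence theorem of \cite{DDG}, and it determines what can be left behind the front.

\begin{theorem}\label{thmB}
Assume $\lambda_1^p<0$ and \eqref{KPP}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $I(p)=[c^*,\infty)\setminus\{0\}$. For every $P\in\St$ and $c\in I(P)$, the set $I(P)$ contains $[c^*,c]\setminus\{0\}$. If $P\gg p$, a nonzero speed $c\ge c^*$ belongs to $I(P)$ if and only if \eqref{prof} has a weak subsolution $\uV$ such that
\begin{equation}\label{invade}
p\le\uV\le P,\qquad \uV(-\infty,\cdot)=P,\qquad \uV=p\ \text{ for }s\ge0 .
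\end{equation}
\item Set $c^\dagger=\sup\bigcup_{P\ne p}I(P)$, with $\sup\emptyset=-\infty$. Then $c^\dagger<+\infty$. For each nonzero $c\in[c^*,c^\dagger)$ there are at least two monotone waves with different wakes. Every wave of speed $c>c^\dagger$ lies below $p$ and has wake $p$.
\item Suppose that $H_p$ is fully coupled. Then $P\gg p$ for all $P\in\St\setminus\{p\}$. For every $c\in I(p)$ with $c>c^\dagger$, with at most one exception, the wave of speed $c$ is unique up to time shifts and satisfies $c\,\partial_tu\gg0$. There is no exception if $k(0;H_p)\neq0$.
\end{enumerate}
\end{theorem}

Condition \eqref{invade} says that $P$ can invade $p$ at speed $c$, and it involves only the dynamics above $p$. If \eqref{S} also holds, Theorem \ref{thmA} shows that the supremum $c^\dagger$ is not attained. There is then exactly one wave of speed $c$, up to shifts, if and only if $c\ge\max(c^*,c^\dagger)$.

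The last theorem shows that symmetry is the right hypothesis in Theorem \ref{thmA}. It concerns the system
\begin{equation}\label{two}
\partial_tu_i-\Delta u_i=m_i(x)(u_{3-i}-u_i)+F_i(x,u_i),\qquad i=1,2,
\end{equation}
with positive $m_1,m_2\in C^\infty(\T)$. If $m_1/m_2$ is constant, then \eqref{S} holds for all $F_1,F_2$.

\begin{theorem}\label{thmC}
Suppose that $m_1/m_2$ is not constant. Then there are smooth $F_1,F_2$ and a direction $e$ with the following properties. System \eqref{two} satisfies \textup{(N1)--(N4)}, \eqref{KPP} and $\lambda_1<0$, and it has a pulsating wave of speed $c^*>0$ such that
\[
u(t,x)=\one+{\rm Re}\big(e^{\ii\omega t}\Phi(x)\big)+o(1)\qquad\text{as }t\to+\infty,
\]
locally uniformly in $x$. Here $\omega>0$, and the components of $\Phi$ vanish nowhere. In particular, this wave is not monotone and does not converge to any steady state.
\end{theorem}

Let us compare these results with earlier work. For scalar equations with prescribed limits, monotonicity is proved in \cite{BHR} under the strong KPP condition and in \cite{H} under a weak stability condition on the upper state. Uniqueness of KPP fronts is proved in \cite{HR}. For monostable monotone systems, existence follows from the theory developed in \cite{W,LZ,DLS}. The description of $I(p)$ is a result of that type, and the novelty lies elsewhere. Du, Li and Xin \cite{DLX} prove uniqueness for systems with a triangular linearization at $0$, a KPP-type condition and a linearly stable upper state; their fronts are monotone by definition. Existence has been extended to time-dependent and to non-cooperative systems in \cite{VT,GN}. Scalar equations with several steady states are studied through terraces in \cite{FM,DGM,GR}, and in the homogeneous case half-open intervals of speeds can be read from the phase plane. Oscillations are known for non-cooperative KPP systems \cite{G}; in Theorem \ref{thmC} they occur in spite of the comparison principle.

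Two points are not settled here. We do not know what happens at the possible exceptional speed in Theorem \ref{thmB}(iii), which is $-\partial_\lambda k(0;H_p)$. We also do not classify the non-monotone waves that a nonsymmetric system may have when $c\le c^\dagger$.

\subsection{Elements of the proof}
Theorem \ref{thmA}(i) comes from a variant of the classical energy identity. The usual multiplier $\partial_sU$ is replaced by the derivative of the gap between $U$ and its running minimum. Cooperativity then gives the reaction term a sign, and no stability is needed at either end. Uniqueness uses the sliding method \cite{BN} on half-cylinders whose boundary is sent ahead of the front. Waves are obtained as limits of truncated problems, as is usual for monostable fronts \cite{BH}. Our truncation treats all directions and all speeds at once, including $c^*$.

Theorem \ref{thmC} exploits an effect found by Griette and Matano \cite{GM}: a nonsymmetric coupling can act as a drift. We make this drift carry a wave train faster than the front, prescribe the profile, and recover $F_1,F_2$ from it.

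\subsection{Examples}
The patch model of \cite[Section 1.4]{DDG} has constant symmetric exchange rates and logistic growth. Replace the logistic terms by any periodic growth laws $F_i(x,u_i)$ compatible with (N1) and (N3), for instance with an Allee effect or several stable levels. Subhomogeneity is lost, but Theorem \ref{thmA} still applies if the operators are in divergence form without advection. By Theorem \ref{thmC}, an arbitrarily small periodic perturbation of the exchange rates can invalidate its conclusion.

\medskip\noindent\emph{Outline of the paper.}
Section \ref{s2} collects maximum principles. Section \ref{s3} treats monotonicity and uniqueness. Section \ref{s4} constructs the waves and completes the proofs of Theorems \ref{thmA} and \ref{thmB}. Section \ref{s5} proves Theorem \ref{thmC}.

\section{Preliminaries}\label{s2}
Put $\Omega_a=(-\infty,a)\times\T$ for $a\le+\infty$. Differential inequalities in $\Omega_a$ are meant in the weak sense, for functions $y$ continuous on $\overline{\Omega_a}$ with $\nabla_ey$ locally bounded in $\Omega_a$. Sub- and supersolutions of \eqref{prof} take values in $\Sigma$. We often write $U(s)$ for $U(s,\cdot)$. Fix $K>0$ such that $g(x,u)=f(x,u)+Ku$ is nondecreasing in $u\in\Sigma$.

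As $c\ne0$, the operator $\Lc$ is $\partial_t+L$ written in other variables, and $\Omega_a$ corresponds to the half-space $\{x\cdot e-ct<a\}$. Standard parabolic theory \cite{Lie} thus gives the following facts.
\begin{itemize}[leftmargin=3em]
\item[(M1)] If $y$ is bounded, $(\Lc^i+K)y\ge0$ in $\Omega_a$, and $y\ge0$ on $\{s=a\}$ when $a<\infty$, then $y\ge0$. The Dirichlet problem for $\Lc^i+K$ in $\Omega_a$, with a bounded source and $C^2$ boundary data, has a unique bounded solution. In the variables $(t,x)$ it obeys uniform local $W^{1,2}_r$ estimates up to the boundary, for all $r<\infty$.
\item[(M2)] If $y\ge0$ and $(\Lc^i+K')y\ge0$ in $\Omega_a$ for some constant $K'$, then $y\equiv0$ or $y>0$ in $\Omega_a$. Indeed, an interior zero spreads to all earlier times, and $y$ is invariant under $(t,x)\mapsto(t+\ell\cdot e/c,x+\ell)$ for $\ell\in\mathbb Z^N$. Consequently, if $B$ is cooperative and fully coupled, a nonnegative solution of $\Lc Y=BY$ is zero or $\gg0$.
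\item[(M3)] If $\Lc^iy\le F$ with $F$ locally bounded, then $\Lc^iy^+\le F\,1_{\{y>0\}}$ (Kato's inequality). The maximum of two subsolutions is a subsolution. The infimum of an equi-Lipschitz family of supersolutions is a supersolution.
\item[(M4)] The profile of a wave is $C^1$. The functions $\nabla_eU$, $Z=\partial_sU$ and $\nabla_eZ$ are bounded and continuous, and $\Lc Z=D_uf(x,U)Z$. By (M2), a monotone wave satisfies $Z\ll0$. A nonincreasing solution converges uniformly to a periodic steady state at each infinite end of its domain.
\end{itemize}
Note also that a nonincreasing subsolution remains a subsolution when $c$ is decreased. Likewise, a nonincreasing supersolution remains a supersolution when $c$ is increased.

By the Krein--Rutman theorem, $k(\lambda;B)$ is a simple eigenvalue, with an eigenfunction $\phi\gg0$ in $W^{2,r}(\T)^d$ for all $r<\infty$. It is continuous in $B$ and analytic in $\lambda$ \cite{Kato}. For H\"older continuous $B$ it is concave in $\lambda$ and bounded above by $-\underline\gamma\lambda^2+C(1+|\lambda|)$ \cite[Proposition 2.2]{DDG}. The function $h=e^{-\lambda s}\phi(x)$ satisfies
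\begin{equation}\label{h}
\Lc h=Bh+\big(k(\lambda;B)+c\lambda\big)h .
\end{equation}

\begin{lemma}\label{PL}
Let $B$ be cooperative and fully coupled, and let $a<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $k(\lambda;B)+c\lambda\ge0$. Let $E\ge0$ satisfy $\Lc E\le BE$ in $\Omega_a$, $E(a)=0$, and $E=o(e^{-\lambda s})$ as $s\to-\infty$. Then $E\equiv0$.
\item Let $\uV$ be a subsolution and $\oW$ a supersolution in $\Omega_a$. Suppose that $D_uf(x,u)\le B(x)$ whenever $\oW\le u\le\max(\uV,\oW)$. Then $E=(\uV-\oW)^+$ satisfies $\Lc E\le BE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $E\not\equiv0$, then $\theta=\max_i\sup E_i/h_i$ is positive and is attained in $\Omega_a$. The function $Y=\theta h-E$ is nonnegative, satisfies $\Lc Y\ge BY$, and $Y(a)\gg0$. One of its components has an interior zero, against (M2).

(ii) Where $E_i>0$, cooperativity gives $f_i(x,\uV)\le f_i(x,\oW+E)\le f_i(x,\oW)+(BE)_i$. Where $E_i=0$, one has $(BE)_i\ge0$. The claim follows from (M3).
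\end{proof}

Let $\phi_0$ be a principal eigenfunction for $\lambda_1^p$.

\begin{lemma}\label{minimal}
Let $\lambda_1^p<0$. There are $\eps_0>0$ and $p\in\St$, with $p\ge\eps_0\phi_0$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\eps\phi_0$ is a subsolution for $0<\eps\le\eps_0$;
\item every supersolution $Y$ on $\R\times\T$ with $\inf Y\gg0$ satisfies $Y\ge p$;
\item every nonzero periodic steady state $P$ satisfies $P\ge p$, and if $H_p$ is fully coupled, then $P=p$ or $P\gg p$;
\item every wave with $U\le p$ has wake $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $\eps_0$ and $0<\eps\le\eps_0$ we have $\eps\phi_0\in\Sigma$ and $L(\eps\phi_0)=(H_0+\lambda_1^p)\eps\phi_0\ll f(x,\eps\phi_0)$. This gives (i). The periodic iterates $(L+K)p^{m+1}=g(x,p^m)$, started from $p^0=\eps_0\phi_0$, increase to some $p\in\St$.

In (ii), let $\theta$ be the largest number in $(0,\eps_0]$ such that $Y\ge\theta\phi_0$. Then $(\Lc+K)(Y-\theta\phi_0)\ge\eta\one$ for some $\eta>0$, so $Y\ge\theta\phi_0+\eta\one/K$ by (M1). Hence $\theta=\eps_0$. By (M1) and induction, $Y\ge p^m$ for all $m$.

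In (iii), each component of $P$ is positive or identically zero by (M2). Suppose $P_i\equiv0$ and $P_j>0$. Then $f_i(x,P)=0=f_i(x,0)$, and cooperativity forces $\partial_{u_j}f_i(x,0)\equiv0$. Since $H_0$ is fully coupled, we get $P\gg0$, and (ii) applies. The same argument, applied to $P-p$, gives the second claim.

Finally, any locally uniform limit of $U(\cdot+s_n)$ with $s_n\to-\infty$ is a solution with positive infimum. So (iv) follows from (ii).
\end{proof}

We shall use one result of \cite{DDG} on the waves themselves. It extends an estimate of Hamel \cite{H} to systems.

\begin{proposition}[{\cite[Proposition 3.1]{DDG}}]\label{tail}
Let $\lambda_1^p<0$. Every pulsating wave has speed $c\ge c^*$, and there are $0<\mu\le\Lambda$ such that $\mu U\le-\partial_sU\le\Lambda U$ for all large $s$.
\end{proposition}

\section{Qualitative properties of pulsating waves}\label{s3}
\subsection{Monotonicity for symmetric systems}
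\begin{proof}[Proof of Theorem \ref{thmA}(i)]
Let $Z=\partial_sU$ and
\[
n(s)=\sum_i\int_{\T}\rho_i\,(Z_i^+(s,x))^2\,dx .
\]
This function is bounded and continuous. We claim that
\begin{equation}\label{key}
c\int_a^\infty n(s)\,ds\le\frac{\overline\gamma}{2}\,n(a)\qquad\text{for all }a\in\R .
\end{equation}
Admit this for the moment. Then $m(a)=\int_a^\infty n$ is bounded on $\R$, and $m(a)e^{2ca/\overline\gamma}$ is nonincreasing. As $c>0$, the latter function tends to $0$ at $-\infty$. Hence $m\equiv0$ and $Z\le0$, and the conclusion follows from (M4).

To prove \eqref{key}, fix $a<b$ and set, on $D=[a,b]\times\T$,
\[
\check U_i(s,x)=\min_{a\le s'\le s}U_i(s',x),\qquad w=U-\check U .
\]
Both functions are Lipschitz continuous, $0\le w\le U$ and $w(a)=0$. Almost everywhere, $\partial_s\check U_i=0$ on $\{w_i>0\}$ and $\nabla_{(s,x)}w_i=0$ on $\{w_i=0\}$.

Put $\Theta_i=\rho_i(cZ_i+f_i(x,U))$. Differentiating \eqref{prof} in $s$ gives
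\[
\partial_s\Theta_i+\nabla_e\cdot(\rho_iA^i\nabla_eZ_i)=0,
\]
where $\Theta_i$ and $\nabla_eZ_i$ are bounded and continuous. We test this equation with $w_i$ and sum over $i$. The boundary term vanishes at $s=a$, and at $s=b$ it tends to $0$ as $b\to\infty$. Thus $T_1+T_2+T_3=o(1)$ as $b\to\infty$, where
\[
T_1=c\sum_i\iint_D\rho_iZ_i\,\partial_sw_i,\qquad
T_2=\sum_i\iint_D\rho_if_i(x,U)\,\partial_sw_i,\qquad
T_3=\sum_i\iint_D\rho_iA^i\nabla_eZ_i\cdot\nabla_ew_i .
\]

\emph{The term $T_1$.} We have $Z_i\partial_sw_i=Z_i^2\,1_{\{w_i>0\}}$ almost everywhere. Moreover $w_i>0$ wherever $Z_i>0$ and $s>a$. Hence $T_1\ge c\int_a^bn$.

\emph{The term $T_2$.} By \eqref{S} there is a function $G(x,u)$ with $\partial_{u_i}G=\rho_if_i$ and $G(x,0)=0$. The quantity $-\partial_s\check U_i$ is nonnegative, and it vanishes unless $\check U_i=U_i$. At points where $\check U_i=U_i$, cooperativity and $\check U\le U$ give $f_i(x,U)\ge f_i(x,\check U)$. Therefore
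\[
\sum_i\rho_if_i(x,U)\,\partial_sw_i\ge\partial_s\big[G(x,U)-G(x,\check U)\big].
\]
The bracket vanishes at $s=a$ and tends to $0$ as $s\to\infty$. Hence $T_2\ge-o(1)$.

\emph{The term $T_3$.} Fix $i$, and fix $x$ such that $\check U_i$ is differentiable at $(s,x)$ for almost every $s$; almost every $x$ has this property. Let $(s_1,s_2)$ be a connected component of $\{s\in(a,b):w_i(s,x)>0\}$. For $s$ in this interval, $\check U_i(s,\cdot)\le U_i(s_1,\cdot)$, with equality at $x$. Thus $\nabla_e\check U_i(s,x)=\zeta:=\nabla_xU_i(s_1,x)$ for almost every such $s$, and $\zeta$ does not depend on $s$. It follows that
\begin{align*}
\int_{s_1}^{s_2}A^i\nabla_eZ_i\cdot\nabla_ew_i\,ds
&=\frac12\Big[A^i(\nabla_eU_i-\zeta)\cdot(\nabla_eU_i-\zeta)\Big]_{s_1}^{s_2}\\
&\ge-\frac12\,(A^ie\cdot e)\,Z_i(s_1,x)^2 .
\end{align*}
If $s_1>a$, then $s_1$ is a local minimum point of $U_i(\cdot,x)$, so $Z_i(s_1,x)=0$. If $s_1=a$, then $Z_i(a,x)\ge0$. Summing over the components and integrating in $x$ gives $T_3\ge-\frac{\overline\gamma}2n(a)$.

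Letting $b\to\infty$ proves \eqref{key}.
\end{proof}

\subsection{Comparison behind the front}
We say that $P\in\St$ has the \emph{comparison property at speed $c$} if there is $\delta>0$ for which the following holds. Let $a<\infty$, let $\uV\le P$ be a subsolution in $\Omega_a$, and let $\oW$ be a supersolution there with $P-\delta\one\le\oW\le P$. If $\uV(a)\le\oW(a)$, then $\uV\le\oW$ in $\Omega_a$.

\begin{lemma}\label{CP}
Suppose that $k(\lambda;H_P+\eta\J)+c\lambda>0$ for some $\eta>0$ and $\lambda\in\R$. If $\lambda>0$, or if $\lambda_1^p<0$ and $P=p$, then $P$ has the comparison property at speed $c$.
\end{lemma}
\begin{proof}
Let $B=H_P+\eta\J$. Choose $\delta$ such that $P\gg\delta\one$ and $D_uf(x,u)\le B(x)$ for $P-\delta\one\le u\le P$. Let $\uV,\oW$ be as in the definition and $E=(\uV-\oW)^+$. If $\lambda>0$, Lemma \ref{PL} gives $E\equiv0$, since $E$ is bounded.

Now let $P=p$ and $\lambda\le0$. Take $h$ as in \eqref{h} and $\theta$ with $\theta h(a)\gg\delta\one$. The function $Y=\min(\oW+\theta h,p)$ equals $p$ near $s=a$, and we extend it by $p$ for $s>a$. Where $Y_i<p_i$, we have $0\le Y-\oW\le\theta h$ with equality in the $i$-th component, so
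\[
f_i(x,\oW)+\theta(Bh)_i\ge f_i(x,\oW)+\big(B(Y-\oW)\big)_i\ge f_i(x,Y).
\]
Where $Y_i=p_i$, we have $f_i(x,p)\ge f_i(x,Y)$. By (M3), applied to $p-\oW-\theta h$, the function $Y$ is a supersolution. Lemma \ref{minimal}(ii) gives $Y\ge p$, whence $E\le p-\oW\le\theta h$. Now pick $\lambda'>\lambda$ with $k(\lambda';B)+c\lambda'>0$. Then $E=o(e^{-\lambda's})$ as $s\to-\infty$, and Lemma \ref{PL} gives $E\equiv0$.
\end{proof}

\begin{lemma}\label{symCP}
Assume \eqref{S}. The wake $P$ of a wave with positive speed has the comparison property at every speed $c>0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thmA}(i), $z=\partial_tu\gg0$. This function is bounded and solves $\partial_tz+Lz=D_uf(x,u)z$. Let $\varphi\in C^1_c(\R^N)^d$ and multiply the $i$-th equation by $\rho_i\varphi_i^2/z_i$. We use the symmetry of $\rho_i\partial_{u_j}f_i$ and the inequalities
\[
A^i\nabla z_i\cdot\nabla\frac{\varphi_i^2}{z_i}\le A^i\nabla\varphi_i\cdot\nabla\varphi_i,\qquad
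\varphi_i^2\frac{z_j}{z_i}+\varphi_j^2\frac{z_i}{z_j}\ge2\varphi_i\varphi_j .
\]
Since $u(t,\cdot)\to P$ locally uniformly as $t\to+\infty$, they give
\[
\frac{d}{dt}\sum_i\int\rho_i\varphi_i^2\ln z_i\ge-Q(\varphi)-o(1),\qquad
Q(\varphi):=\sum_i\int\rho_i\big(A^i\nabla\varphi_i\cdot\nabla\varphi_i-\varphi_i(H_P\varphi)_i\big).
\]
As $z$ is bounded above, $Q(\varphi)\ge0$. Using cut-offs on large balls, we obtain the same inequality for periodic $\varphi\in C^1$, with integrals over $\T$.

Let $\phi$ be the eigenfunction of $k(\lambda;H_P+\eta\J)$, normalized by $\sum_i\int_{\T}\rho_i\phi_i^2=1$. Testing its equation with $\rho_i\phi_i$ yields
\[
k(\lambda;H_P+\eta\J)\ge Q(\phi)-\overline\gamma\lambda^2-C\eta\ge-\overline\gamma\lambda^2-C\eta,
\]
where $C$ depends only on the weights. Lemma \ref{CP} applies with $\lambda=c/(2\overline\gamma)$ and $\eta$ small.
\end{proof}

\begin{lemma}\label{slide}
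Let $P$ have the comparison property at speed $c$, with constant $\delta$, and let $b<a<\infty$. Let $\uV\le P$ be a subsolution and $\oW\le P$ a nonincreasing supersolution in $\Omega_a$, with $\oW(b)\ge P-\delta\one$. If $\uV(a)\ll\oW(a)$, then $\uV\le\oW$ in $\Omega_a$.
\end{lemma}
\begin{proof}
The comparison property gives $\uV\le\oW(\cdot-\sigma)$ in $\Omega_a$ for $\sigma\ge a-b$. Let $\sigma_*\ge0$ be the least shift for which this inequality holds. By (M2) and the boundary condition, $\uV\ll\oW(\cdot-\sigma_*)$ on $[b,a]\times\T$. If $\sigma_*>0$, this persists for a slightly smaller shift. The comparison property in $\Omega_b$ then extends the inequality to $\Omega_a$, which contradicts the choice of $\sigma_*$.
\end{proof}

\subsection{Uniqueness of the wave with a given wake}
\begin{proposition}\label{uniq}
Let $\lambda_1^p<0$, and let $P$ have the comparison property at speed $c$. Every wave of speed $c$ which lies below $P$ and has wake $P$ is monotone. Any two such waves differ by a shift.
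\end{proposition}
\begin{proof}
Let $U$ be such a wave. The function $\oW=\inf_{\sigma\ge0}U(\cdot-\sigma)$ is a nonincreasing supersolution with limit $P$ at $-\infty$. By Proposition \ref{tail}, it coincides with $U$ and is strictly decreasing for large $s$. Lemma \ref{slide}, with $a$ arbitrarily large, gives $U(\cdot+\sigma)\le\oW\le U$ for all $\sigma>0$. So $U$ is monotone.

Let $V$ be a second such wave. For large $n$, put $M_n=\|U(n)\|_\infty$ and choose $r_n\to+\infty$ with $\|V(r_n)\|_\infty=M_n$. By Proposition \ref{tail} and parabolic estimates, along a subsequence,
\[
U(\cdot+n)/M_n\to U_\infty,\qquad V(\cdot+r_n)/M_n\to V_\infty
\]
locally uniformly. The limits are nonzero nonnegative solutions of $\Lc Y=H_0Y$, so they are $\gg0$ by (M2). Also $e^{\mu s}U_\infty$ is nonincreasing in $s$. Hence $U_\infty(C)\ll V_\infty(0)\ll U_\infty(-C)$ for some $C$, and for large $n$ Lemma \ref{slide} gives
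\[
U(s+n-r_n+C)\le V(s)\le U(s+n-r_n-C)\qquad\text{for }s\le r_n .
\]
Since $V$ is neither $0$ nor $P$, the sequence $n-r_n$ is bounded. Passing to the limit, $V\le U(\cdot+\sigma)$ on $\R\times\T$ for some $\sigma$. After shifting $U$, we may assume that the largest such $\sigma$ is $0$.

Now take a subsequence along which $U(\cdot+n)/M_n\to U_\infty$ and $V(\cdot+n)/M_n\to\widetilde V_\infty\le U_\infty$, for the shifted $U$. By (M2), either $\widetilde V_\infty\ll U_\infty$ or $\widetilde V_\infty=U_\infty$. In the first case there is $\eps>0$ such that $V(n)\ll U(n+\eps)$ for all large $n$ in the subsequence. Lemma \ref{slide} gives $V\le U(\cdot+\eps)$ everywhere, which is excluded. In the second case, for every $\eps>0$ we have $U(n+\eps)\ll V(n)$ for all large $n$ in the subsequence. Lemma \ref{slide} gives $U(\cdot+\eps)\le V$ everywhere. Hence $V=U$.
\end{proof}

\section{Existence of pulsating waves}\label{s4}
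Throughout this section, $\lambda_1^p<0$.

\subsection{Construction of the wave with the largest wake}
Let $c\ne0$, $\overline P\in\St\cup\{\widehat\eta\one\}$ and $0<\eps<\eps_0$. Put $V^0_\eps=\overline P$, and let $V^{m+1}_\eps$ be the bounded solution of
\begin{equation}\label{iter}
(\Lc+K)V_\eps^{m+1}=g(x,V_\eps^m)\ \text{ in }\Omega_0,\qquad V_\eps^{m+1}(0)=\eps\phi_0 .
\end{equation}
By (M1) and induction, $\eps\phi_0\le V^{m+1}_\eps\le V^m_\eps\le\overline P$, and $V_\eps^m$ is nondecreasing in $\eps$. It is also nonincreasing in $s$, because for $\sigma>0$ the shifted function $V_\eps^{m+1}(\cdot-\sigma)$ has a larger source and larger boundary values. Each $V^m_\eps$ is a supersolution. As $m\to\infty$, these functions decrease to a nonincreasing solution $V_\eps$ in $\Omega_0$, and
\[
V_\eps(0)=\eps\phi_0\ll p,\qquad V_\eps(-\infty)\in\St .
\]
Another induction based on (M1) gives the following maximality property:
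\begin{equation}\label{max}
\text{if $a\le0$ and $\uV\le\overline P$ is a subsolution in $\Omega_a$ with $\uV(a)\le V_\eps(a)$, then $\uV\le V_\eps$ in $\Omega_a$.}
\end{equation}

\begin{proposition}\label{exist}
Assume that
\begin{equation}\label{Z}
\text{the only solution $V\le\overline P$ of \eqref{prof} in $\Omega_0$ with $V(0)=0$ is $V\equiv0$.}
\end{equation}
Then there is a monotone wave of speed $c$ whose wake $P'\le\overline P$ has the following property. If $a<\infty$ and $\uV\le\overline P$ is a subsolution in $\Omega_a$ with $\uV(a)\ll p$, then $\uV\le P'$.
\end{proposition}
\begin{proof}
As $\eps\downarrow0$, $V_\eps$ converges locally uniformly in $\overline{\Omega_0}$ to a solution that vanishes on $\{s=0\}$. This solution is zero by \eqref{Z}. Since $V_\eps(-\infty)\ge p$, there are therefore $s_\eps\to-\infty$ such that
\begin{equation}\label{norm}
\max_{i,x}\frac{V_{\eps,i}(s_\eps,x)}{p_i(x)}=\frac12 .
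\end{equation}
Along a sequence, $V_\eps(\cdot+s_\eps)$ converges locally uniformly to a nonincreasing solution $V$ on $\R\times\T$. Its limits are periodic steady states, with $V(+\infty)\le p/2$ and $P':=V(-\infty)\ne0$. By Lemma \ref{minimal}(iii), $V(+\infty)=0$ and $P'\ge p$. By (M2), $V\gg0$. So $V$ is a monotone wave.

Given $\uV$, choose $R>0$ with $\uV(a)\ll V(-R)$. Then $\uV(a)\le V_\eps(s_\eps-R)$ for small $\eps$ in the sequence. By \eqref{max}, $\uV(s+a)\le V_\eps(s+s_\eps-R)$ for $s\le0$. In the limit, $\uV(s+a)\le V(s-R)\le P'$.
\end{proof}

\begin{corollary}\label{fast}
There is $\overline c>0$ such that for each $c\ge\overline c$ there is exactly one wave of speed $c$, up to shifts. It is monotone and has wake $p$.
\end{corollary}
\begin{proof}
Let $B$ be a constant matrix with positive entries such that $D_uf\le B$ on $\T\times\Sigma$. Put $\overline c=\max(1,-k(1;B))$. For $c\ge\overline c$, Lemma \ref{PL} with $\lambda=1$ shows that any subsolution and supersolution in $\Omega_a$ which are ordered at $s=a$ are ordered in $\Omega_a$. This gives \eqref{Z}, the comparison property of $p$, and the bound $U\le p$ for every wave. Now apply Proposition \ref{exist}, Lemma \ref{minimal}(iv) and Proposition \ref{uniq}.
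\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $c\ge c^*$ be nonzero. There is $\lambda>0$ with $k(\lambda;H_0)+c\lambda\ge0$. By \eqref{KPP}, solutions satisfy $\Lc V\le H_0V$. So Lemma \ref{PL}(i) shows that \eqref{Z} holds for every $\overline P$.

\medskip\noindent\emph{Proof of} (i). Proposition \ref{exist} with $\overline P=p$ gives $c\in I(p)$, and Proposition \ref{tail} excludes speeds below $c^*$. Next, let $U$ be a monotone wave with wake $P$ and speed at least $c$. It is a subsolution at speed $c$, and $U(a)\ll p$ for large $a$. Proposition \ref{exist} with $\overline P=P$ gives $U\le P'\le P$. Hence $P'=P$ and $c\in I(P)$.

Let now $P\gg p$. If $c\in I(P)$, with wave $U$, then a shift of $\max(U,p)$ satisfies \eqref{invade}. Conversely, let $\uV$ satisfy \eqref{invade}. Take $\overline P=P$ and fix $\eps\in(0,\eps_0)$. It suffices to show that $V_\eps(-\infty)=P$, for then Proposition \ref{exist}, applied to the subsolution $V_\eps$, gives $P'=P$.

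Let $Y$ be the bounded solution of
\[
(\Lc+K)Y=g(x,\uV)-g(x,p)\ \text{ in }\Omega_1,\qquad Y(1)=0 .
\]
By (M1), $Y\ge\uV-p\ge0$. No component of $Y$ vanishes identically, since $P\gg p$, so $Y(0)\gg0$ by (M2). Let $C\ge K$ be a Lipschitz constant for $g(x,\cdot)$ on $\Sigma$ in the maximum norm. Fix $\eta>0$ with $C\eta\one/K\le Y(0)$, and then $R>1$ with $V_\eps(\cdot-R)\ge p-\eta\one$ in $\overline{\Omega_1}$.

We prove by induction that $W^m:=V^m_\eps(\cdot-R)\ge\uV$ in $\Omega_0$. This is true for $m=0$. If it holds for $m$, then $W^m\ge\uV-\eta\one$ in $\Omega_1$, and so
\[
(\Lc+K)(W^{m+1}-p-Y)\ge-C\eta\one\ \text{ in }\Omega_1,\qquad (W^{m+1}-p-Y)(1)\ge-\eta\one .
\]
By (M1), $W^{m+1}\ge p+Y-C\eta\one/K$. In particular, $W^{m+1}(0)\ge p=\uV(0)$. Since $(\Lc+K)(W^{m+1}-\uV)\ge0$ in $\Omega_0$, (M1) completes the induction. Letting $m\to\infty$ gives $V_\eps(-\infty)=P$.

\medskip\noindent\emph{Proof of} (ii). Corollary \ref{fast} gives $c^\dagger\le\overline c$. The statement on $[c^*,c^\dagger)$ follows from (i). Let $U$ be any wave of speed $c>c^\dagger$; then $c\ge c^*$. Proposition \ref{exist} with $\overline P=\widehat\eta\one$, applied to $U$ in $\Omega_a$ for all large $a$, yields a monotone wave of speed $c$ whose wake satisfies $P'\ge U$. As $c>c^\dagger$, we have $P'=p$. By Lemma \ref{minimal}(iv), $U$ has wake $p$.

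\medskip\noindent\emph{Proof of} (iii). The first claim is Lemma \ref{minimal}(iii). Write $k_p=k(\cdot\,;H_p)$. Suppose that $k_p(0)<0$, with eigenfunction $\psi$. Then $p-\eps\psi$ is a positive supersolution for small $\eps>0$, against Lemma \ref{minimal}(ii). So $k_p(0)\ge0$. Unless $k_p(0)=0$ and $c=-k_p'(0)$, there is $\lambda$ near $0$ with $k_p(\lambda)+c\lambda>0$. This inequality persists when $H_p$ is replaced by $H_p+\eta\J$ with $\eta$ small. By Lemma \ref{CP}, $p$ has the comparison property at speed $c$. We conclude by (ii), Proposition \ref{uniq} and (M4). \qed

\subsection{Completion of the proof of Theorem \ref{thmA}}
Under \eqref{S}, the adjoint of $L_\lambda-H_0$ for the weights $\rho_i$ is $L_{-\lambda}-H_0$. So $k(\cdot\,;H_0)$ is even and concave, hence at most $\lambda_1^p<0$, and $c^*>0$. By Proposition \ref{tail} and part (i), every wave is monotone and has a wake. Uniqueness follows from Lemma \ref{symCP} and Proposition \ref{uniq}.

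Let $P\in\St$ with $I(P)\neq\emptyset$, and take $\overline P=P$. By Lemma \ref{symCP}, Lemma \ref{slide} is available at every positive speed.

\medskip\noindent\emph{Step 1: $I(P)$ is an interval.} Let $U$ be a wave with wake $P$ and speed at most $c$. It is a supersolution at speed $c$. If $V$ is as in \eqref{Z}, Lemma \ref{slide} gives $V\le U(\cdot+\sigma)$ for every $\sigma$, so $V\equiv0$. Thus \eqref{Z} holds at speed $c$. If in addition there is a wave with wake $P$ and speed at least $c$, it is a subsolution at speed $c$, and Proposition \ref{exist} gives $c\in I(P)$.

\medskip\noindent\emph{Step 2: $I(P)$ contains its infimum.} Let $c_n\in I(P)$ decrease to $c\ge c^*>0$. Let $U_n$ be the corresponding waves, normalized at $s=0$ as in \eqref{norm}. As in the proof of Proposition \ref{exist}, a subsequence converges to a monotone wave $V\le P$ of speed $c$. Choose $R$ with $U_1(R)\ll V(0)$. For large $n$ we have $U_1(R)\ll U_n(0)$, and $U_1$ is a subsolution at speed $c_n$. Lemma \ref{slide} gives $U_1(\cdot+R)\le U_n$ in $\Omega_0$. Hence $U_1(\cdot+R)\le V$ in $\Omega_0$, and $V$ has wake $P$.

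\medskip\noindent\emph{Step 3: $I(P)$ has no largest element.} Let $c\in I(P)$, with wave $U$, and let $\delta$ be the constant of the comparison property at speed $c$. We first observe the following.
\begin{itemize}
\item[$(*)$] Let $\oW\le P$ be a nonincreasing supersolution at speed $c$ on $\R\times\T$, with $\inf\oW\gg0$ and $\oW(0)\ge P-\delta\one$. Then $\oW\equiv P$.
\end{itemize}
Indeed, Lemma \ref{slide} with $a$ large gives $U(\cdot-\sigma)\le\oW$ for every $\sigma$, and we let $\sigma\to+\infty$.

Suppose that $c_n\downarrow c$ with $c_n\notin I(P)$. Fix $\eps\in(0,\eps_0)$, and consider the iteration \eqref{iter} at speed $c_n$. By Step 1, \eqref{Z} holds at this speed. So $P_n:=V_\eps(-\infty)$ differs from $P$, since otherwise Proposition \ref{exist} would give $c_n\in I(P)$. Applying $(*)$ to $\oW=P_n$ shows that $\|P-P_n\|_\infty>\delta$.

On the other hand, $V^m_\eps(-\infty)=P$ for every $m$. This follows by induction, because $P$ is the only periodic solution of $(L+K)Y=g(x,P)$. As $V^m_\eps$ decreases to $V_\eps\le P_n$, we can choose $m_n\ge1$ and $r_n<-n$ such that
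\[
\|P-V_\eps^{m_n}(r_n)\|_\infty=\delta .
\]
By \eqref{iter} and parabolic estimates, a subsequence of $V^{m_n}_\eps(\cdot+r_n)$ converges locally uniformly to a nonincreasing supersolution $\oW$ at speed $c$. It satisfies $\eps\phi_0\le\oW\le P$ and $\|P-\oW(0)\|_\infty=\delta$. This contradicts $(*)$.

\medskip
These three steps give the form of $I(P)$. Corollary \ref{fast} shows that $I(p)\supset[\overline c,\infty)$ and that $c_+(P)\le\overline c$ for $P\ne p$. Under \eqref{KPP}, Theorem \ref{thmB}(i) gives $c_-(P)=c^*$. \qed

\section{Pulsating waves that are not monotone}\label{s5}
\begin{proof}[Proof of Theorem \ref{thmC}]
Here $L=-\Delta$ and $L_\lambda=-\Delta+2\lambda\partial_e-\lambda^2$. Let
\[
M(x)=\begin{pmatrix}-m_1&m_1\\ m_2&-m_2\end{pmatrix},\qquad\text{so that }M\one=0 .
\]

\noindent\emph{Step 1: creating a drift.} Since $k(0;M)=0$, the adjoint problem $-\Delta\nu=M^T\nu$ has a smooth periodic solution $\nu\gg0$. If $\nu$ were constant, so would be $m_1/m_2=\nu_2/\nu_1$. Hence there is a coordinate vector $e$ with $\partial_e\nu\not\equiv0$. For small $\eps>0$, set
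\[
\phi=\one+\eps\,\partial_e\nu,\qquad b_i=\frac{(-\Delta\phi-M\phi)_i}{\phi_i},\qquad H=M+{\rm diag}(b_1,b_2),
\]
and write $k=k(\cdot\,;H)$. Then $k(0)=0$, with eigenfunction $\phi$. As $\eps\to0$, we have $b_i\to0$, so the suitably normalized adjoint eigenfunction $\phi^*$ tends to $\nu$. First-order perturbation theory gives
\[
k'(0)=\frac{2\int\phi^*\cdot\partial_e\phi}{\int\phi^*\cdot\phi}
=-2\eps\,\frac{\int|\partial_e\nu|^2}{\int\nu\cdot\one}+o(\eps).
\]
We fix $\eps$ such that $k'(0)<0$, and then $\lambda_0<0$ such that $k(\lambda_0)>0$.

\medskip\noindent\emph{Step 2: two solutions of a linear problem.} The eigenvalue $k(\lambda)$ and its eigenfunction $\phi_\lambda$ extend holomorphically to complex $\lambda$ near $0$ \cite{Kato}. For small $\xi>0$, write
\[
k(\ii\xi)=\tau-\ii\omega,\qquad c=\frac{\omega}{2\pi+\xi}.
\]
Then $\omega=-k'(0)\xi+O(\xi^2)$ is positive, and $\tau,c\to0$ as $\xi\to0$. We fix $\xi$ so small that $k(\lambda_0)+c\lambda_0>\tau$ and that the components of $\phi_{\ii\xi}$ vanish nowhere.

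The function $e^{\ii\omega t-\ii\xi x\cdot e}\phi_{\ii\xi}(x)$ solves $\partial_ty-\Delta y=(H+\tau)y$. In the variables $s=x\cdot e-ct$ and $x$, it becomes
\[
Y(s,x)=e^{-\ii(2\pi+\xi)s}\,e^{2\pi\ii x\cdot e}\,\phi_{\ii\xi}(x).
\]
This function is bounded, and it is periodic in $x$ because $e$ is a coordinate vector. Next, $k(\lambda)+c\lambda\to-\infty$ as $\lambda\to-\infty$, so there is $\mu>0$ with $k(-\mu)-c\mu=\tau$. By \eqref{h}, for every $\eta>0$ the function
\[
w=e^{\mu s}\phi_{-\mu}(x)+\eta\,{\rm Re}\,Y(s,x)\qquad\text{solves}\qquad \Lc w=(H+\tau)w .
\]
We fix $\eta$ so small that $w\gg0$ and $\partial_sw\gg0$ for $|s|\le1$, and that $w(s)\ll w(0)$ for all $s<0$.

\medskip\noindent\emph{Step 3: the profile.} Put $r=c^2/4$, and let $R$ be the critical Fisher--KPP front:
\[
R''+cR'+rR(1-R)=0,\qquad R'<0,\qquad R(-\infty)=1,\qquad R(+\infty)=0 .
\]
Since $1-R$ decays exponentially at $-\infty$, we have $|R'|+|R''|\le C(1-R)$. For small $\delta>0$, shift $R$ so that $1-R(0)=\delta\max_{0\le s\le1}\|w(s)\|_\infty$. Let $\chi(s)$ be smooth and nondecreasing, equal to $0$ for $s\le1/3$ and to $1$ for $s\ge2/3$. Define
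\[
U=(1-\chi)(\one-\delta w)+\chi R\,\one .
\]
On $[0,1]$ we have $R\one\le\one-\delta w$. Hence $\partial_sU\ll0$ for $s\ge0$. Moreover $U(s)\gg U(0)$ for $s<0$. For $s\le1$, the function $U-\one$ and its derivatives up to order two are bounded by $C_1\delta$, with $C_1$ independent of $\delta$.

\medskip\noindent\emph{Step 4: the nonlinearity.} For each $x$, the map $s\mapsto U_i(s,x)$ is a diffeomorphism from $[0,\infty)$ onto $(0,U_i(0,x)]$. On this range we define $F_i$ by
\[
F_i\big(x,U_i(s,x)\big)=(\Lc U-MU)_i(s,x),\qquad s\ge0 .
\]
For $s\ge1$ the right-hand side is $rR(1-R)$. For all $s\le1/3$ it is $(b_i+\tau)(U_i-1)$. Hence $F_i$ extends to a smooth function on $\T\times\R$ if we put
\[
F_i(x,y)=ry(1-y)\ \text{ for }y\le0,\qquad
F_i(x,y)=(b_i(x)+\tau)(y-1)\zeta(y)\ \text{ for }y\ge U_i(0,x).
\]
Here $0\le\zeta\le1$ is smooth, equal to $1$ for $y\le1+C_1\delta$ and to $0$ for $y\ge1+2C_1\delta$. For $s<0$ we have $U_i(0,x)<U_i(s,x)\le1+C_1\delta$, so the equation holds there as well. Thus $u=U(x\cdot e-ct,x)$ solves \eqref{two} on the whole space.

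We have $F_i=ry(1-y)$ for $y\le R(1)$, and $F_i=O(\delta)$ for $y\ge R(1)=1-O(\delta)$. For small $\delta$ it follows that $F_i(x,y)\le ry$ for all $y\ge0$, and $F_i(x,2)=0$. So (N1)--(N4) and \eqref{KPP} hold with $\widehat\eta=2$ and $H_0=M+r$, and $u$ is a pulsating wave of speed $c$. In every direction, $\one$ is a principal eigenfunction and $k(\lambda;H_0)=-\lambda^2-r$. Hence $\lambda_1=-r<0$ and $c^*=2\sqrt r=c$.

Finally, for $x\cdot e\le ct$,
\[
u(t,x)=\one-\delta\eta\,{\rm Re}\big(e^{\ii\omega t-\ii\xi x\cdot e}\phi_{\ii\xi}(x)\big)-\delta e^{\mu(x\cdot e-ct)}\phi_{-\mu}(x).
\]
This is the announced behaviour, with $\Phi=-\delta\eta\,e^{-\ii\xi x\cdot e}\phi_{\ii\xi}$.
\end{proof}

\end{document}
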